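\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}

\title{\Large\bf Best Linear Estimation from Partial Maxima:\\
Consistency Criteria and Exact Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Suppose that an i.i.d.\ sample from a location-scale family is observed only through its partial maxima. Papadatos (2012) proved that the best linear unbiased estimator (BLUE) of scale has variance $O(1/\log n)$, under a negative correlation hypothesis and a von Mises-type condition. We determine the variances of both BLUEs, up to absolute constants, for every sample size and every non-degenerate distribution with finite variance. This gives necessary and sufficient conditions for consistency, and in particular solves the open problem on the location parameter. In every max-domain of attraction we also find the exact asymptotic variance of the scale BLUE. For the Normal family it is $75\zeta(3)/(\log n)^3$ times the squared scale.
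\end{abstract}

\section{Introduction}

When a sequence of trials $X_1^*,\dots,X_n^*$ is reported only through its best value so far, the data are the partial maxima $M_k^*=\max\{X_1^*,\dots,X_k^*\}$, $k\le n$. We assume that $X_i^*=\theta_1+\theta_2X_i$, where $\theta_1\in\mathbb R$ and $\theta_2>0$ are unknown and the $X_i$ are i.i.d.\ with a known d.f.\ $F$. \emph{Throughout, $F$ is non-degenerate and has finite variance.} Its upper end-point is $\omega\le\infty$. Let $L_1,L_2$ be the BLUEs of $\theta_1,\theta_2$ based on $M_1^*,\dots,M_n^*$, and put
\[
V_i(n)=\Var[L_i]/\theta_2^2,\qquad i=1,2.
\]

These analogues of Lloyd's (1952) estimators go back to Tryfos and Blackmore (1985), and the Fisher information in such data was studied by Hofmann and Nagaraja (2003). The best previous consistency result known to us is Theorem 5.2 of Papadatos (2012). It assumes that the spacings $M_{k+1}^*-M_k^*$ are non-positively correlated (the class NCP), that $F(\omega-)=1$, and that $F$ has a derivative $f$ near $\omega$ with
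\begin{equation}\label{vm}
f(x)\asymp(1-F(x))^\gamma\,\bigl(-\log(1-F(x))\bigr)^\delta,\qquad x\to\omega-.
\end{equation}
Here $\asymp$ means that the ratio is bounded away from $0$ and $\infty$. The conclusion is $V_2(n)=O(1/\log n)$, provided that either $\delta=0$, $\gamma<3/2$, or $\delta>0$, $1/2<\gamma\le1$. The same paper shows by example that $L_2$ can be inconsistent. It asks whether $1/\log n$ is usually the true order, and it leaves the consistency of $L_1$ open.

Our main result, Theorem \ref{main}, gives explicit upper and lower bounds for $V_1(n)$ and $V_2(n)$. They hold for all $F$ and $n$, and differ by an absolute factor. From it we obtain the following.
\begin{itemize}
\item Each of $L_1$ and $L_2$ has a necessary and sufficient condition for consistency (Theorems \ref{scale} and \ref{loc}). For instance, $L_2$ is consistent whenever $\omega=\infty$, whereas in the Weibull family $L_1$ is consistent exactly when the shape parameter is at least $2/3$.
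\item Under (\ref{vm}), the true order of $V_2(n)$ is found for all possible $(\gamma,\delta)$, without NCP (Theorem \ref{rates}). It is $(\log n)^{-3}$ for $\gamma=1$, $(\log\log n)^{-1}$ for $\gamma=3/2$, and $(\log n)^{-1}$ otherwise.
\item In every max-domain of attraction the leading constant of $V_2(n)$ is found, and it is attained by an estimator that needs no matrix inversion (Theorem \ref{exact}).
\end{itemize}
For log-concave densities, a short separate argument gives the best possible bound for each $n$ (Section \ref{slc}).

The proof of the main result replaces the spacings by the jackknife-type combinations $(k+1)M_k^*-kM_{k+1}^*$. For every $F$, linear combinations of these variables have the same variance, up to absolute constants, as if they were uncorrelated.

\section{Linear estimators and moments of partial maxima}

Consistency may be understood either in probability or in mean square.

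\begin{lem}
$L_i\to\theta_i$ in probability if and only if $V_i(n)\to0$.
\end{lem}
\begin{proof}
For $n<n'$, the difference of the BLUEs at these two sample sizes is a linear unbiased estimator of zero, so it is uncorrelated with the later BLUE. Its second moment is therefore $\theta_2^2(V_i(n)-V_i(n'))$. Hence $L_i$ converges in mean square to a variable with mean $\theta_i$ and variance $\theta_2^2\lim V_i(n)$.
\end{proof}

Write $M_k=\max\{X_1,\dots,X_k\}$, $Z_k=M_{k+1}-M_k$, and
\[
\mu_k=\E M_k,\quad \sigma_k^2=\Var M_k,\quad m_k=\E Z_k,\quad s_k^2=\Var Z_k,\quad w_k=\E Z_k^2 .
\]
In integrals we put $u=F(x)$, $v=F(y)$, and $\iint$ denotes integration $dx\,dy$ over $\{x<y,\ 0<u\le v<1\}$. The following formulae hold for arbitrary $F$ (Papadatos 2012, (2.8), (5.5), (5.7)):
\begin{gather}
m_k=\int u^k(1-u)\,dx,\qquad w_k=2\iint u^k(1-v),\label{mw}\\
\Cov(M_i,M_j)=\iint\Big\{u^j(1-v^i)+v^j\big[(u/v)^i-u^i\big]\Big\},\qquad i\le j.\label{cov}
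\end{gather}
Thus $m_k$ and $w_k$ decrease strictly to zero. Since $ku^k(1-v)\le1-v^k\le k(1-v)$ and $\Pr(Z_k>0)\le1/(k+1)$,
\begin{equation}\label{elem}
kw_{2k}\le\sigma_k^2\le kw_k,\qquad m_k^2\le\frac{w_k}{k+1},\qquad \frac{w_k}2\le s_k^2\le w_k .
\end{equation}
(The upper bound for $\sigma_k^2$ is of Efron--Stein type; cf.\ Boucheron and Thomas (2012).)

Let $X_{1:k}\le\dots\le X_{k:k}$ be the order statistics of $X_1,\dots,X_k$. We use the increasing $\sigma$-fields $\cF_k=\sigma(X_1,\dots,X_k)$ and the decreasing ones $\cE_k=\sigma(X_{1:k},\dots,X_{k:k},X_{k+1},X_{k+2},\dots)$. Put $D_k=M_{k+1}-X_{k:k+1}$. Given $\cE_{k+1}$, the variable $X_{k+1}$ is a uniformly chosen entry of the ordered sample of size $k+1$; ties are allowed. So $Z_k$ is conditionally $D_k$ times a Bernoulli$(1/(k+1))$ variable, and
\begin{equation}\label{top}
\E[Z_k\mid\cE_{k+1}]=\frac{D_k}{k+1},\qquad \E D_k^2=(k+1)w_k .
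\end{equation}
Finally, by Hoeffding (1948, Theorem 5.1), any square integrable symmetric function $\Phi$ of $X_1,\dots,X_j$ satisfies
\begin{equation}\label{hoef}
\Var\E[\Phi\mid\cF_i]\le\frac ij\Var\Phi,\qquad i\le j .
\end{equation}

\section{A tractable case: log-concave densities}\label{slc}

For this class no condition at the end-point is needed, and the worst case can be identified.

\begin{theo}\label{lc}
If $F$ has a log-concave density, then for all $n\ge2$,
\[
V_2(n)\le\Big(\sum_{k=1}^{n-1}\frac1{2k+1}\Big)^{-1}\sim\frac2{\log n}.
\]
Equality holds for all $n$ when $F(x)=e^x$, $x<0$.
\end{theo}
\begin{proof}
Log-concavity is preserved by products and convolutions, and passes from a density to its distribution and survival functions (Pr\'ekopa 1973). Hence $M_k$, and then $X_{k+1}-M_k$, have log-concave densities. The survival function $H$ of $Z_k$ given $Z_k>0$ is therefore log-concave with $H(0)=1$, so $H(x+y)\le H(x)H(y)$ for $x,y\ge0$. Integration gives $\E[Z_k^2\mid Z_k>0]\le2\,(\E[Z_k\mid Z_k>0])^2$. As $\Pr(Z_k>0)=1/(k+1)$, this says that $s_k^2\le(2k+1)m_k^2$.

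A log-concave density belongs to NCP, and in that class $V_2(n)\le(\sum_{k<n}m_k^2/s_k^2)^{-1}$ (Papadatos 2012, Corollary 4.1 and Lemma 5.1). This proves the bound. For $F(x)=e^x$ we have $\mu_k=-1/k$, and (\ref{cov}) gives $\Cov(M_i,M_j)=j^{-2}$. The spacings are then uncorrelated with $s_k^2=(2k+1)m_k^2$, which gives equality.
\end{proof}

\section{Two-sided variance bounds for arbitrary distributions}

The first inequality below takes the place of the NCP hypothesis.

\begin{lem}\label{upper}
For all real $b_1,\dots,b_N$,
\[
\Var\sum_{k=1}^N b_kZ_k\le9\sum_{k=1}^N b_k^2w_k,\qquad
\Var\sum_{k=1}^N \frac{b_kM_k}{k}\le4\sum_{k=1}^N b_k^2w_k .
\]
\end{lem}
\begin{proof}
Let $S=\sum b_kZ_k$, $V=\Var S$ and $B^2=\sum b_k^2w_k$. Put
\[
\Phi_k=\E\Big[\sum_{l>k}b_l(Z_l-m_l)\,\Big|\,\cF_{k+1}\Big],\qquad d_k^2=\E\Var(\Phi_k\mid\cF_k).
\]
The variable $\Phi_k$ is a centered function of $M_{k+1}$. By (\ref{hoef}), $\Var\Phi_k\le(k+1)d_k^2$. By (\ref{top}),
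\[
|\Cov(Z_k,\Phi_k)|=\frac{|\E[D_k\Phi_k]|}{k+1}\le\sqrt{w_k}\,d_k .
\]
The martingale increment $\E[S\mid\cF_{k+1}]-\E[S\mid\cF_k]$ equals
\[
b_k(Z_k-\E[Z_k\mid\cF_k])+(\Phi_k-\E[\Phi_k\mid\cF_k]),
\]
and the variances of these increments sum to at most $V$. The triangle inequality gives $(\sum d_k^2)^{1/2}\le\sqrt V+B$. Therefore
\[
V=\sum b_k^2s_k^2+2\sum b_k\Cov(Z_k,\Phi_k)\le B^2+2B(\sqrt V+B),
\]
so that $\sqrt V\le3B$.

By (\ref{hoef}) and (\ref{elem}), $|\Cov(M_i/i,M_j/j)|\le\sqrt{w_iw_j}/\max(i,j)$. The second assertion follows from the inequality $\sum_{i,j}a_ia_j/\max(i,j)\le4\sum a_i^2$ (Hardy, Littlewood and P\'olya 1952, Theorem 341).
\end{proof}

Now define
\begin{gather*}
W_k=(k+1)M_k-kM_{k+1}=M_{k+1}-(k+1)Z_k,\qquad \nu_k=\E W_k,\\
p_k=\frac1{(k+1)^2w_k},\qquad \tau_n=n^2\sum_{l\ge n}\frac{w_l}{l^2}.
\end{gather*}
By (\ref{top}), $\E[W_k\mid\cE_{k+1}]=X_{k:k+1}$, so $\nu_k$ increases to $\omega$. Also,
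\begin{equation}\label{nu}
\nu_k=\mu_k-km_k,\quad \nu_{k+1}-\nu_k=(k+1)(m_k-m_{k+1}),\quad \mu_n-\nu_{n-1}=nm_{n-1}.
\end{equation}
The vector
\[
Y=\big(\sqrt{p_1}\,W_1,\dots,\sqrt{p_{n-1}}\,W_{n-1},\ M_n/\sqrt{\tau_n}\big)'
\]
is an invertible linear transform of $(M_1,\dots,M_n)'$. Let $G_n$ be its covariance matrix.

\begin{theo}\label{riesz}
For every $F$ and $n$, all eigenvalues of $G_n$ lie in $[1/2,\,25]$.
\end{theo}
\begin{proof}
Let $L=\sum_{k\le n}c_kM_k$, set $c_k=0$ for $k>n$, and put $t_j=j^{-1}\sum_{k\le j}kc_k$. Comparing coefficients, for every $N\ge n$,
\begin{equation}\label{abel}
L=\sum_{k<N}t_k\Big(\frac{M_{k+1}}{k+1}-Z_k\Big)+t_NM_N .
\end{equation}
The case $N=n$ reads
\begin{equation}\label{dvec}
L=d'Y,\qquad d_k=t_k\sqrt{w_k}\quad(k<n),\qquad d_n=t_n\sqrt{\tau_n}.
\end{equation}
Since $t_j=nt_n/j$ for $j\ge n$, the Euclidean norm of $d$ satisfies $|d|^2=\sum_{j\ge1}t_j^2w_j$.

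For the upper bound, apply Lemma \ref{upper} to (\ref{abel}) and use $w_{k+1}\le w_k$. This gives $\sqrt{\Var L}\le2|d|+3|d|+|t_N|\sigma_N$. The last term tends to zero as $N\to\infty$, by (\ref{elem}).

For the lower bound we use the reverse martingale $K_j=\E[L\mid\cE_j]$, familiar from the theory of $U$-statistics. Its increments are orthogonal, so $\Var L\ge\sum_{j\ge1}\E\Var(K_j\mid\cE_{j+1})$. Now
\[
K_j=\sum_{k\le j}c_k\binom jk^{-1}\sum_{r=k}^j\binom{r-1}{k-1}X_{r:j}+\sum_{k>j}c_kM_k .
\]
The last sum is $\cE_{j+1}$-measurable. In the first, the coefficient of $X_{j:j}$ is $t_j$. Given $\cE_{j+1}$, the ordered sample of size $j$ arises by deleting a uniformly chosen entry from that of size $j+1$. Deleting the largest entry and deleting the second largest give values of $K_j$ that differ by $t_jD_j$. Each choice has probability $1/(j+1)$, whence
\[
\Var(K_j\mid\cE_{j+1})\ge\frac{t_j^2D_j^2}{2(j+1)} .
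\]
Taking expectations and summing, (\ref{top}) gives $\Var L\ge|d|^2/2$.
\end{proof}

The estimation problem is thus comparable to a weighted straight-line regression. For a given $n$, set
\[
(x_k,e_k)=(\nu_k,\sqrt{p_k})\quad(k<n),\qquad (x_n,e_n)=(\mu_n,\tau_n^{-1/2}),
\]
\[
P_n=\sum_{k\le n}e_k^2,\qquad \bar x_n=\frac1{P_n}\sum_{k\le n}e_k^2x_k,\qquad g_k=e_k(x_k-\bar x_n),
\]
\[
J_n=|g|^2=\min_{\alpha\in\mathbb R}\sum_{k\le n}e_k^2(x_k-\alpha)^2 .
\]
Let $Y^*$ be formed from the data $M_k^*$ as $Y$ is formed from the $M_k$. The least squares estimators based on $Y^*$ are
\begin{equation}\label{wls}
\widehat\theta_2=\frac{g'Y^*}{J_n},\qquad \widehat\theta_1=\Big(\frac e{P_n}-\frac{\bar x_n\,g}{J_n}\Big)'Y^* .
\end{equation}

\begin{theo}\label{main}
For every $F$ and every $n\ge2$,
\[
\frac1{2J_n}\le V_2(n)\le\frac{25}{J_n},\qquad
\frac12\Big(\frac1{P_n}+\frac{\bar x_n^2}{J_n}\Big)\le V_1(n)\le25\Big(\frac1{P_n}+\frac{\bar x_n^2}{J_n}\Big).
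\]
The estimators $\widehat\theta_i$ are unbiased, and the same bounds hold for $\Var[\widehat\theta_i]/\theta_2^2$.
\end{theo}
\begin{proof}
We have $\E Y^*=(\theta_1+\theta_2\bar x_n)e+\theta_2g$ and $e'g=0$. Hence the estimators (\ref{wls}) are unbiased. Any other unbiased coefficient vector differs from theirs by a vector orthogonal to $e$ and $g$. So theirs have the least squared norms, namely $1/J_n$ and $1/P_n+\bar x_n^2/J_n$. Apply Theorem \ref{riesz}.
\end{proof}

We record an identity for the last coordinate of $Y$. Since $M_N/N\to0$ in mean square, telescoping gives
\begin{equation}\label{tail}
M_n=\sum_{l\ge n}\frac{n}{l(l+1)}W_l,\quad\text{that is,}\quad
\frac{M_n}{\sqrt{\tau_n}}=\sum_{l\ge n}\frac{n\sqrt{w_l}}{l\sqrt{\tau_n}}\cdot\sqrt{p_l}\,W_l .
\end{equation}
The coefficients in the first sum add up to one, and those in the second form a unit vector of $\ell^2$. By the Cauchy--Schwarz inequality, for all real $\alpha$,
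\begin{equation}\label{cs}
\frac1{\tau_n}\le\sum_{l\ge n}p_l,\qquad \frac{(\mu_n-\alpha)^2}{\tau_n}\le\sum_{l\ge n}p_l(\nu_l-\alpha)^2 .
\end{equation}

\section{Consistent estimation of scale and location}

From now on $C$ denotes finite constants that may depend on $F$. Put $S_n=\sum_{k<n}m_k^2/w_k$. The series in the next theorem was introduced by Papadatos (2012, Lemma 5.1), who showed that its divergence suffices for consistency within NCP.

\begin{theo}\label{scale}
For every $F$ we have $V_2(n)\le9/S_n$, and
\[
L_2\text{ is consistent}\iff\sum_{k=1}^\infty\frac{m_k^2}{s_k^2}=\infty .
\]
If $L_2$ is inconsistent, then $\omega<\infty$ and $1-F(\omega-\varepsilon)=\varepsilon^{o(1)}$ as $\varepsilon\downarrow0$.
\end{theo}
\begin{proof}
Apply Lemma \ref{upper} to the unbiased estimator $S_n^{-1}\sum_{k<n}(m_k/w_k)(M^*_{k+1}-M_k^*)$. This gives $V_2(n)\le9/S_n$. By (\ref{elem}), the series diverges if and only if $S_n\to\infty$, so divergence is sufficient.

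Suppose now that $S_n$ is bounded. By (\ref{mw}),
\[
R_k:=\sum_{j\ge k}m_j^2=2\iint(uv)^k(1-v)\frac{1-u}{1-uv}.
\]
The last fraction lies in $[1/2,1]$, and $u^2\le uv\le u$. Hence
\begin{equation}\label{R}
w_{2k}/2\le R_k\le w_k .
\end{equation}
Let $r_i=R_{2^{i+1}}/R_{2^i}\in(0,1)$. For $2^{i+1}\le k<2^{i+2}$ we have $w_k\le2R_{2^i}$, so these $k$ contribute at least $r_i(1-r_{i+1})/2$ to $\sum m_k^2/w_k$. Thus $\sum r_i(1-r_{i+1})<\infty$.

In particular, for large $i$ the inequality $r_i\ge1/2$ implies $r_{i+1}\ge1/2$. If $r_i\ge1/2$ for all large $i$, then $\sum(1-r_i)<\infty$ and $\prod r_i>0$, contradicting $R_k\to0$. So $r_i<1/2$ for all large $i$, and consequently
\[
\sum_i r_i<\infty .
\]
By the Cauchy--Schwarz inequality, $\mu_{2^{i+1}}-\mu_{2^i}\le(2^iR_{2^i})^{1/2}$. The ratio of successive bounds is $(2r_i)^{1/2}\to0$. Therefore $\omega=\lim\mu_k$ is finite and
\begin{equation}\label{fast}
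\omega-\mu_{2^i}\le C(2^iR_{2^i})^{1/2}.
\end{equation}
For $2^{i-1}\le k<2^i$, the monotonicity of $m_k$ gives
\[
\omega-\nu_k=km_k+\omega-\mu_k\le4km_k+(\omega-\mu_{2^{i+1}}).
\]
Since $w_k\ge R_{2^i}$, it follows that $p_k(\omega-\nu_k)^2\le32m_k^2/w_k+Cr_i/k$, which is summable in $k$. By (\ref{cs}), $J_n\le\sum_{k\ge1}p_k(\omega-\nu_k)^2<\infty$ for all $n$. Theorem \ref{main} shows that $L_2$ is inconsistent.

Finally, (\ref{fast}) and $r_i\to0$ show that $\omega-\mu_k$ decays faster than every power of $k$. Suppose that $1-F(\omega-\varepsilon)\le\varepsilon^\eta$ for some $\eta>0$ and arbitrarily small $\varepsilon$. Taking $k=\lfloor\varepsilon^{-\eta}\rfloor$ gives $\omega-\mu_k\ge\varepsilon F^k(\omega-\varepsilon)\ge\varepsilon/4\ge(k+1)^{-1/\eta}/4$, a contradiction.
\end{proof}

For the location parameter we need one more observation.

\begin{lem}\label{mean}
If $J_n\to\infty$, then $\bar x_n^2=o(J_n)$.
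\end{lem}
\begin{proof}
Fix $l$, and let $A_l=\sum_{k\le l}p_k$ and $B_l=\sum_{k>l}p_k\le\infty$. For $n>l$,
\[
\sum_{k\le l}p_k\nu_k-A_l\bar x_n=\sum_{k\le l}e_kg_k=-\sum_{l<k\le n}e_kg_k .
\]
By (\ref{cs}), the square of this quantity is at most $\min(A_l,B_l)J_n$. Hence $\limsup\bar x_n^2/J_n\le\min(A_l,B_l)/A_l^2$. This bound tends to zero as $l\to\infty$, whether or not $\sum p_k$ converges.
\end{proof}

\begin{theo}\label{loc}
{\rm(i)} If $\omega=\infty$, then $L_1$ is consistent if and only if
\begin{equation}\label{locser}
\sum_{k=1}^\infty\frac1{k\Var M_k}=\infty .
\end{equation}
{\rm(ii)} If $\omega$ is finite and non-zero, then $L_1$ is consistent if and only if $L_2$ is.\\
{\rm(iii)} If $\omega=0$, then $L_1$ is consistent.
\end{theo}
\begin{proof}
By Theorem \ref{main}, $L_1$ is consistent if and only if $P_n\to\infty$ and $\bar x_n^2/J_n\to0$. By (\ref{cs}), $P_n\to\infty$ is equivalent to $\sum p_k=\infty$, and by (\ref{elem}) this is equivalent to (\ref{locser}). If $\omega=\infty$, then $J_n\to\infty$ by Theorem \ref{scale}, and Lemma \ref{mean} gives (i).

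If $\omega<\infty$, then $\sigma_k^2\le\E(\omega-X_1)^2$, so $P_n\to\infty$. Since $\nu_k\uparrow\omega$ and $\nu_{n-1}\le\mu_n\le\omega$, it follows that $\bar x_n\to\omega$. This gives (ii). It also gives (iii), because $J_n\ge1/(2V_2(2))>0$.
\end{proof}

We can now give the true order in the setting of Papadatos's theorem.

\begin{theo}\label{rates}
Suppose that $F(\omega-)=1$, that $F$ is differentiable in a left neighborhood of $\omega$, and that {\rm(\ref{vm})} holds for some real $\gamma,\delta$. Then either $\gamma<3/2$, or $\gamma=3/2$ and $\delta>1/2$. As $n\to\infty$,
\[
V_2(n)\asymp\begin{cases}
(\log n)^{-1},&\gamma<3/2,\ \gamma\ne1,\\
(\log n)^{-3},&\gamma=1,\\
(\log\log n)^{-1},&\gamma=3/2.
\end{cases}
\]
Moreover, $L_1$ is consistent if and only if $\gamma<1$, or $\gamma=1$ and $\delta\ge-1/2$.
\end{theo}
\begin{proof}
In (\ref{mw}), the values of $x$ below a fixed point less than $\omega$ contribute exponentially little as $k\to\infty$. Near $\omega$ we may substitute $u=F(x)$, with $dx/du\asymp(1-u)^{-\gamma}|\log(1-u)|^{-\delta}$. For $\gamma<2$, the inner integral in $w_k$ is then of order $(1-u)^{2-\gamma}|\log(1-u)|^{-\delta}$. So $w_1<\infty$ forces the stated range of $(\gamma,\delta)$; the values $\gamma\ge2$ are excluded by comparison.

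By Karamata's Abelian theorem (Bingham, Goldie and Teugels 1987, \S1.7), for $0<b<1$,
\[
\int_b^1\frac{u^k(1-u)^{\rho-1}}{|\log(1-u)|^{\eta}}\,du\ \sim\
\begin{cases}\Gamma(\rho)k^{-\rho}(\log k)^{-\eta},&\rho>0,\\ (\log k)^{1-\eta}/(\eta-1),&\rho=0,\ \eta>1.\end{cases}
\]
Put $a_k=k^{\gamma-1}(\log(k+1))^{-\delta}$. Let $\ell_k=1$ if $\gamma<3/2$, and $\ell_k=\log(k+1)$ if $\gamma=3/2$. From (\ref{mw}) and (\ref{nu}) we obtain
\begin{gather*}
m_k\asymp\nu_{k+1}-\nu_k\asymp a_k/k,\qquad x_n-x_{n-1}\asymp a_n,\\
w_k\asymp a_k^2\ell_k/k,\qquad p_k\asymp1/(ka_k^2\ell_k),\qquad \tau_n\asymp a_n^2\ell_n .
\end{gather*}

Let $\gamma\ne1$. Then $S_n\asymp\sum_{k<n}1/(k\ell_k)$, and Theorem \ref{scale} gives the upper bound on $V_2(n)$. Take $\alpha=x_1$ if $\gamma>1$, and $\alpha=\omega<\infty$ if $\gamma<1$. Then $|x_k-\alpha|\le Ca_k$, so $J_n\le C\sum_{k<n}1/(k\ell_k)$. Theorem \ref{main} gives the lower bound.

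Let $\gamma=1$. Take $\alpha=x_1$ if $\delta\le0$, and $\alpha=x_n$ if $\delta>0$. The monotonicity of $a_k$ gives $|x_k-\alpha|\le Ca_k\log n$, so $J_n\le C(\log n)^3$. Conversely, the index ranges $[n^{1/5},n^{2/5}]$ and $[n^{3/5},n^{4/5}]$ each have total weight $\sum p_k\asymp(\log n)^{1+2\delta}$. Their points $x_k$ are separated by a gap of order $(\log n)^{1-\delta}$, and $\bar x_n$ is at least half this gap away from one of the two groups. Hence $J_n\asymp(\log n)^3$.

In all cases $J_n\to\infty$. By Lemma \ref{mean}, $L_1$ is consistent if and only if $\sum p_k=\infty$, which is the stated condition.
\end{proof}

\section{Exact asymptotic variances}

In this section we assume that
\begin{equation}\label{rv}
m_k\text{ is regularly varying with index }\xi-1 .
\end{equation}
By (\ref{R}), $\xi\le1/2$.

Condition (\ref{rv}) holds whenever $F$ is in the max-domain of attraction of $\exp\{-(1+\xi x)^{-1/\xi}\}$. Indeed, finite variance then forces $\xi\le1/2$. If $(M_k-b_k)/a_k$ has this limit law, then $a_k$ is regularly varying with index $\xi$, $(b_{\lfloor kt\rfloor}-b_k)/a_k\to(t^\xi-1)/\xi$, and $(\mu_k-b_k)/a_k\to(\Gamma(1-\xi)-1)/\xi$, with the usual limiting interpretations at $\xi=0$ (Pickands 1968; de Haan and Ferreira 2006, Chapter 1 and Theorem 5.3.1). So $(\mu_{\lfloor kt\rfloor}-\mu_k)/a_k\to\Gamma(1-\xi)(t^\xi-1)/\xi$. Since $m_k$ is monotone, letting $t\to1$ from both sides gives $km_k\sim\Gamma(1-\xi)a_k$.

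We shall show that the coefficient vectors in (\ref{wls}) are approximate eigenvectors of $G_n$. This is the principle behind Grenander's (1954) theorem on the efficiency of least squares, used here in logarithmic time. Let $G=(G_{ij})$ be the covariance matrix of the infinite sequence $(\sqrt{p_k}\,W_k)_{k\ge1}$, and put
\[
K=\frac{2\Gamma(2-2\xi)}{(1-\xi)\Gamma(1-\xi)^2}.
\]

\begin{lem}\label{reg}
{\rm(i)} We have $\tau_n\asymp nw_n$ and
\[
\frac{k(m_k-m_{k+1})}{m_k}\to1-\xi,\qquad w_k-w_{k+1}\sim Km_k^2,\qquad\frac{k(w_k-w_{k+1})}{w_k}\to1-2\xi .
\]
{\rm(ii)} For $i<j$, $0\le G_{ij}\le C/j$. The sums $\lambda_k=\sum_{j\ge1}G_{kj}\sqrt{k/j}$ converge to a limit $\lambda=\lambda(\xi)\ge1$ that depends only on $\xi$, and $\lambda(1/2)=1$.
\end{lem}
\begin{proof}
Define $m_k$ for real $k\ge1$ by (\ref{mw}), and put $s=-k\log u$, $t=-k\log v$. The image of the measure $u^{k/3}(1-u)\,dx/m_k$ under $x\mapsto s$ has Laplace transform $m_{k(z+1/3)}/m_k\to(z+1/3)^{\xi-1}$, $z\ge0$. It therefore converges weakly to $e^{-s/3}s^{-\xi}ds/\Gamma(1-\xi)$. Integrating $k(1-u)u^{2k/3}$ against it gives the first limit in (i).

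The product measures also converge weakly. Suppose that $H_k\to H$ locally uniformly on $\{s\ge t>0\}$, with $H$ continuous and $|H_k|\le Ce^{-2s/3}$. Extending these functions by symmetry, we get
\begin{equation}\label{weak}
\frac1{m_k^2}\iint(1-u)(1-v)H_k(s,t)\to\frac1{\Gamma(1-\xi)^2}\int_0^\infty\!\!\int_0^sH(s,t)(st)^{-\xi}\,dt\,ds .
\end{equation}
The choice $H_k=2e^{-s}$ gives $w_k-w_{k+1}\sim Km_k^2$, and so $w_k\sim KR_k$. By Karamata's theorem on sums, $w_k$ is regularly varying with index $2\xi-1$ and the remaining claims of (i) hold.

For (ii), note that $X_{k:k+1}=M_{k+1}-D_k$ has variance at most $4(k+1)w_k$, by (\ref{elem}) and (\ref{top}). Conditioning on $\cE_{k+1}$ gives $\Var W_k=k(k+1)w_k+\Var X_{k:k+1}$. Hence $G_{kk}\to1$.

Let $h(x)=\E(X_1-x)^+$ and $i<j$. Conditioning first on $\cE_{i+1}$ and then on $\cF_j$,
\[
\Cov(W_i,W_j)=\Cov\big(X_{i:i+1},\,M_j-jh(M_j)\big).
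\]
Here $\E h(M_j)^2=2\iint u^j(1-u)(1-v)=w_j-w_{j+1}\le Cw_j/j$, so the second variable has variance at most $Cjw_j$. By (\ref{hoef}), $|\Cov(W_i,W_j)|\le C(i+1)\sqrt{w_iw_j}$. Thus $|G_{ij}|\le C/j$.

Next put $\varphi_k(u)=u^k(1+k(1-u))$, so that $\varphi_k'(u)=k(k+1)u^{k-1}(1-u)$. For $k<j$, (\ref{cov}) gives
\[
\Cov(W_k,W_j)=\iint\Big\{\varphi_j(u)[1-\varphi_k(v)]+\varphi_j(v)[\varphi_k(u/v)-\varphi_k(u)]\Big\}.
\]
The two square brackets are non-negative. By the formula for $\varphi_k'$, they are at most $k(k+1)(1-u)(1-v)$ and $k(k+1)(u/v)^k(1-u)(1-v)$, respectively. So the integrand equals $k^2(1-u)(1-v)H_k(s,t)$ with $0\le H_k\le4e^{-s}(1+js/k)$. If $k\to\infty$ and $k/j\to r\in(0,1)$, then, with $\psi(s)=(1+s)e^{-s}$,
\[
H_k(s,t)\to\frac{\psi(s/r)[1-\psi(t)]+\psi(t/r)[\psi(s-t)-\psi(s)]}{st}
\]
locally uniformly. By (\ref{weak}), $\Cov(W_k,W_j)/(km_k)^2$ has a limit depending only on $\xi$ and $r$. Also $km_k^2/w_k\to(1-2\xi)/K$ and $kw_k/(jw_j)\to r^{2\xi}$. Hence $\sqrt{kj}\,G_{kj}\to\beta_\xi(r)$, for a function $\beta_\xi\ge0$ determined by $\xi$, with $\beta_{1/2}=0$. Since $\sqrt{kj}\,G_{kj}\le C\min(k/j,j/k)^{1/2}$ for $j\ne k$, dominated convergence gives $\lambda_k\to1+2\int_0^1\beta_\xi(r)\,dr/r$.
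\end{proof}

Call a sequence of non-zero vectors $z=z^{(n)}\in\mathbb R^n$ \emph{flat} if $|G_nz-\lambda z|=o(|z|)$. By Theorem \ref{riesz}, flatness is preserved by perturbations of norm $o(|z|)$.

\begin{lem}\label{flat}
Put $y_k=\sqrt k\,z_k$ for $k<n$. Suppose that $z_k=o(|z|)$ for each fixed $k$, and that
\[
k|y_{k+1}-y_k|\le\varepsilon_k|y_k|+\eta\quad(k\le n-2),\qquad z_n^2\le C(y_{n-1}^2+\eta^2),
\]
where $\varepsilon_k\to0$ does not depend on $n$, and $\eta^2\log n=o(|z|^2)$. Then $z$ is flat.
\end{lem}
\begin{proof}
The hypotheses give $Q:=\sum_{k\le n-2}k(y_{k+1}-y_k)^2=o(|z|^2)$. Summing the differences $y_{k+1}^2-y_k^2$ gives $y_{n-1}^2\le z_1^2+3|z|\sqrt Q=o(|z|^2)$. So we may replace $z_n$ by zero. Set $z_k=y_k=0$ for $k\ge n$. By (\ref{tail}), $|G_nz-\lambda z|$ is at most the $\ell^2$ norm of $Gz-\lambda z$. Now
\[
\sqrt k\,(Gz-\lambda z)_k=(\lambda_k-\lambda)y_k+\sum_{j\ne k}G_{kj}\sqrt{k/j}\,(y_j-y_k),
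\]
so Lemma \ref{reg}(ii) and the Cauchy--Schwarz inequality give
\[
|Gz-\lambda z|^2\le2\sum_k(\lambda_k-\lambda)^2z_k^2+C\sum_{k<j}k^{-1/2}j^{-3/2}(y_j-y_k)^2 .
\]
The first sum is $o(|z|^2)$. In the second, use
\[
(y_j-y_k)^2\le2\Big(1+\log\frac jk\Big)\sum_{\substack{k\le l<j\\ l\le n-2}}l(y_{l+1}-y_l)^2+2y_{n-1}^2\,\mathbf 1\{k\le n-1<j\}.
\]
Since $\sum_{k\le l}\sum_{j>l}k^{-1/2}j^{-3/2}(1+\log(j/k))$ is bounded in $l$, the second sum is at most $C(Q+y_{n-1}^2)=o(|z|^2)$.
\end{proof}

Let $I_y(a,b)$ denote the Beta$(a,b)$ distribution function, and $\zeta(3)=\sum k^{-3}$.

\begin{theo}\label{exact}
Assume {\rm(\ref{rv})}. In particular, $F$ may be any d.f.\ with finite variance in a max-domain of attraction with index $\xi$.

{\rm(i)} If $\xi<1/2$ and $\xi\ne0$, then $V_2(n)\sim\kappa(\xi)/\log n$, where
\[
\kappa(\xi)=\frac{2\Gamma(1-2\xi)}{(1-\xi)\Gamma(1-\xi)^2}+2\int_0^1\frac{y^\xi I_y(1-\xi,1-\xi)-1}{1-y}\,dy>0 .
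\]

{\rm(ii)} If $\xi=1/2$, then $V_2(n)\sim4/\{\pi\log(1/w_n)\}$, and $V_2(n)\log n\to\infty$.

{\rm(iii)} If $\xi=0$, then $V_2(n)\sim2\zeta(3)/J_n$, and $V_2(n)\log n\to0$. If also {\rm(\ref{locser})} holds, then $V_1(n)\sim2\zeta(3)(1/P_n+\bar x_n^2/J_n)$.

The same asymptotic formulae hold for the estimators {\rm(\ref{wls})}.
\end{theo}
\begin{proof}
Let $d$ be one of the coefficient vectors in (\ref{wls}). Every competing unbiased vector has the form $d+d_0$ with $d_0'd=0$. By Theorem \ref{riesz},
\begin{align*}
(d+d_0)'G_n(d+d_0)&\ge d'G_nd-2|d_0|\,|G_nd-\lambda d|+\tfrac12|d_0|^2\\
&\ge d'G_nd-2|G_nd-\lambda d|^2 .
\end{align*}
If $d$ is flat, both the BLUE and the least squares estimator therefore have variance asymptotic to $\lambda|d|^2\theta_2^2$. It remains to prove flatness and to evaluate the constants.

\emph{The case $\xi\ne0$.} Let $z^\circ_k=m_k/\sqrt{w_k}$ for $k<n$, and $z_n^\circ=0$. By Lemma \ref{reg}(i), $m_k^2/w_k\sim K^{-1}\log(w_k/w_{k+1})$, so
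\[
|z^\circ|^2=S_n\sim K^{-1}\log(1/w_n)\to\infty .
\]
For $y_k=\sqrt k\,z_k^\circ$ we have $k(y_{k+1}-y_k)/y_k\to\frac12+(\xi-1)+\frac12(1-2\xi)=0$. By Lemma \ref{flat} with $\eta=0$, the vector $z^\circ$ is flat.

By (\ref{nu}), $\nu_{k+1}-\nu_k\sim(1-\xi)m_k$. Let $\alpha=0$ if $\xi>0$, and $\alpha=\omega<\infty$ if $\xi<0$. Karamata's theorem gives $\nu_k-\alpha\sim(1-\xi)km_k/\xi$. Also $e_n(x_n-\alpha)=O(nm_n/\sqrt{nw_n})=O(1)$. Hence
\[
g+(\bar x_n-\alpha)e=\big(e_k(x_k-\alpha)\big)_{k\le n}=\frac{1-\xi}\xi\,z^\circ+o(\sqrt{S_n}).
\]
In particular $J_n\le CS_n$. We claim that $|\bar x_n-\alpha|\sqrt{P_n}=o(\sqrt{S_n})$. The sequence $p_k$ is regularly varying with index $-1-2\xi$. If $\xi>0$, then $P_n$ is bounded, and the claim follows from Theorem \ref{scale} and Lemma \ref{mean}. If $\xi<0$, then $P_n\ge1/\tau_n\asymp np_n$ and $z_k^\circ\le k^{-1/2}$, so
\[
|\bar x_n-\alpha|\sqrt{P_n}=\frac{|\sum e_k^2(x_k-\alpha)|}{\sqrt{P_n}}\le C+\frac C{\sqrt{np_n}}\sum_{k<n}\sqrt{p_k/k}=O(1).
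\]
Thus $g$ is flat, and
\begin{equation}\label{Jasy}
V_2(n)\sim\frac\lambda{J_n},\qquad J_n\sim\Big(\frac{1-\xi}\xi\Big)^2\frac{\log(1/w_n)}K .
\end{equation}
For $\xi=1/2$ we have $\lambda=1$, $K=4/\pi$ and $\log(1/w_n)=o(\log n)$. This proves (ii).

For $\xi<1/2$, (\ref{Jasy}) gives $J_n\sim b\log n$, where
\[
b=\frac{(1-\xi)^2(1-2\xi)}{\xi^2K}=\lim\frac{(\nu_k-\alpha)^2}{kw_k}.
\]
The ratio $\lambda/b$ depends only on $\xi$, so we may compute it in one model. We use a logarithmic average of maxima; for limit theorems on such averages see Berkes and Horv\'ath (2001). Take $M_k=\operatorname{sign}(\xi)N_k^{-\xi}$, where $N_k$ are the partial minima of i.i.d.\ standard exponentials. Then $\alpha=0$, $\mu_k=\operatorname{sign}(\xi)\Gamma(1-\xi)k^\xi$ and $\nu_k\sim(1-\xi)\mu_k$. For $T_n=\sum_{k\le n}M_k/(k\mu_k)$, the vector (\ref{dvec}) has $t_k\sim1/\nu_k$, so $d_k\sim\operatorname{sign}(\xi)(bk)^{-1/2}$ for $k<n$, and $d_n=O(1)$. It is a multiple of $z^\circ$ up to $o(\sqrt{\log n})$, hence flat. Thus $\Var T_n\sim(\lambda/b)\log n$.

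On the other hand, let $r=i/j\le1$. By lack of memory, $(iN_i,jN_j)$ is distributed as $(rB+\epsilon A,B)$, where $A,B$ are standard exponentials, $\epsilon$ is Bernoulli$(1-r)$, and the three are independent. Since $B/(A+B)$ is uniform and independent of $A+B$,
\begin{align*}
\E[(rB+A)^{-\xi}B^{-\xi}]&=\Gamma(2-2\xi)\int_0^1\{q(1-(1-r)q)\}^{-\xi}dq\\
&=\Gamma(1-\xi)^2(1-r)^{\xi-1}I_{1-r}(1-\xi,1-\xi).
\end{align*}
Hence $\Cov(M_i/\mu_i,M_j/\mu_j)=\rho(i/j)$, where
\[
\rho(r)=\frac{\Gamma(1-2\xi)}{\Gamma(1-\xi)^2}\,r^{1-\xi}+(1-r)^\xi I_{1-r}(1-\xi,1-\xi)-1 .
\]
By (\ref{hoef}), $|\rho(r)|\le C\sqrt r$. Therefore $\Var T_n\sim2\log n\int_0^1\rho(r)\,dr/r=\kappa(\xi)\log n$. This proves (i).

\emph{The case $\xi=0$.} Now $K=2$. By Lemma \ref{reg}(i), $q_k:=\sqrt{kp_k}$ satisfies
\[
q_k\sim\frac1{\sqrt2\,km_k},\qquad k(q_{k+1}-q_k)=o(q_k),\qquad k(\nu_{k+1}-\nu_k)q_k\to\frac1{\sqrt2},
\]
and $e_n\asymp q_{n-1}$. Put $y_k=\sqrt k\,g_k=q_k(\nu_k-\bar x_n)$ for $k<n$. Fix an integer $A\ge2$ and let $k=\lfloor j/A\rfloor$. As $j\to\infty$, $q_k/q_j\to1$ and $q_j(\nu_j-\nu_k)\to(\log A)/\sqrt2$. Hence, for some $j_0(A)$,
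\[
y_j^2+y_k^2\ge\tfrac12\min(q_j,q_k)^2(\nu_j-\nu_k)^2\ge\tfrac15(\log A)^2,\qquad j_0(A)\le j<n .
\]
Divide by $j$ and sum. Each $k$ arises from at most $A$ indices $j\ge Ak$, so $\liminf J_n/\log n\ge(\log A)^2/10$. As $A$ is arbitrary, $J_n/\log n\to\infty$.

By Lemma \ref{mean}, $g_k=o(\sqrt{J_n})$ for fixed $k$. The relations for $q_k$ give $k|y_{k+1}-y_k|\le\varepsilon_k|y_k|+C$ with $\varepsilon_k\to0$, and (\ref{nu}) gives $g_n^2\le C(y_{n-1}^2+1)$. By Lemma \ref{flat}, $g$ is flat. If (\ref{locser}) holds, then $|e|\to\infty$, and the same lemma with $\eta=0$ shows that $e$ is flat. Since $e'g=0$, so is $e/P_n-\bar x_ng/J_n$.

To find $\lambda(0)$, take the Gumbel model $M_k=-\log N_k$ and $T_n=\sum_{k\le n}M_k/k$. Here $t_k=1$ for $k\le n$ and $w_k\sim2/k$. The vector (\ref{dvec}) is flat by Lemma \ref{flat}, so $\Var T_n\sim2\lambda(0)\log n$. In (\ref{cov}) substitute $u=e^{-s}$, $v=e^{-qs}$ and apply Frullani's formula in $s$. This gives $\Cov(M_i,M_j)=\rho_0(i/j)$, where
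\[
\rho_0(r)=\int_0^1\log\frac{(1+rq)(r+q)}{r+(1-r)q}\,\frac{dq}q=\int_0^r\frac{-\log y}{1-y}\,dy ;
\]
the second equality follows by differentiating in $r$. Therefore
\[
\lambda(0)=\int_0^1\rho_0(r)\frac{dr}r=\int_0^1\frac{(\log y)^2}{1-y}\,dy=2\zeta(3).\qedhere
\]
\end{proof}

\section{Examples and conclusions}

\noindent{\bf 1. Power and Beta distributions.} The Beta$(a,b)$ law has $\xi=-1/b$, so $V_2(n)\sim\kappa(-1/b)/\log n$. Direct integration gives $\kappa(-1)=2$ and $\kappa(-2)=7$. The first value agrees with the computation for the Uniform family in Papadatos (2012, Section 3), and with Theorem \ref{lc}.

\medskip\noindent{\bf 2. Pareto distribution.} Let $F(x)=1-x^{-a}$, $x>1$, with $a>2$. Then $V_2(n)\sim\kappa(1/a)/\log n$. Since $\gamma=1+1/a$, the location BLUE is inconsistent.

\medskip\noindent{\bf 3. Exponential-type tails.} Suppose that $f/(1-F)\sim\Lambda\,(-\log(1-F))^\delta$ at $\omega=\infty$, with $\Lambda>0$ and $\delta<1$. As in the proof of Theorem \ref{rates}, $m_k\sim1/\{\Lambda k(\log k)^\delta\}$. So $\xi=0$, and
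\[
p_k\sim\frac{\Lambda^2(\log k)^{2\delta}}{2k},\qquad\nu_k\sim\frac{(\log k)^{1-\delta}}{\Lambda(1-\delta)},\qquad J_n+P_n\bar x_n^2\sim\frac{(\log n)^3}{6(1-\delta)^2}.
\]
For $\delta>-1/2$, summation gives
\[
P_n\sim\frac{\Lambda^2(\log n)^{1+2\delta}}{2(1+2\delta)},\qquad
P_n\bar x_n\sim\frac{\Lambda(\log n)^{2+\delta}}{2(1-\delta)(2+\delta)},\qquad
J_n\sim\frac{(\log n)^3}{6(2+\delta)^2},
\]
while for $\delta\le-1/2$ it gives $P_n\bar x_n^2=o((\log n)^3)$. By Theorem \ref{exact}(iii),
\[
V_2(n)\sim\frac{12\zeta(3)\max(2+\delta,\,1-\delta)^2}{(\log n)^3},
\]
and, when $\delta>-1/2$,
\[
V_1(n)\sim\frac{4\zeta(3)(1+2\delta)(2+\delta)^2}{\Lambda^2(1-\delta)^2(\log n)^{1+2\delta}} .
\]
In particular:
\[
\begin{array}{l|c|c|c}
\text{Family}&(\Lambda,\delta)&V_1(n)\sim&V_2(n)\sim\\\hline
\text{Exponential, Logistic, Gumbel}&(1,0)&16\zeta(3)/\log n&48\zeta(3)/(\log n)^3\\
\text{Normal}&(\sqrt2,\frac12)&100\zeta(3)/(\log n)^2&75\zeta(3)/(\log n)^3
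\end{array}
\]
The order $(\log n)^{-3}$ for the Exponential family is the one suggested by the Fisher information calculation of Hofmann and Nagaraja (2003).

\medskip\noindent{\bf 4. Weibull distribution.} For $F(x)=1-\exp(-x^c)$ we have $\delta=1-1/c$. For every $c>0$,
\[
V_2(n)\sim12\zeta(3)\max(3-1/c,\,1/c)^2/(\log n)^3 .
\]
This includes the range $c<1$, to which the earlier theorem does not apply. By Theorem \ref{rates}, $L_1$ is consistent if and only if $c\ge2/3$.

\medskip\noindent{\bf 5. Discrete distributions.} The Geometric and Poisson laws have no density and lie in no max-domain of attraction. Their scale BLUEs are consistent by Theorem \ref{scale}, because $\omega=\infty$.

\medskip
Within the domains of attraction, $1/\log n$ is thus the true order of $V_2(n)$ exactly when $\xi\notin\{0,1/2\}$. Papadatos (2012) also asked for simple approximations to both BLUEs. The estimators (\ref{wls}) use only the sequences $\mu_k$ and $w_k$, and their variances are within a factor $50$ of the optimal ones for every $F$ and $n$. We have not determined the best constants in Theorem \ref{riesz}, nor the limit distributions of the standardized estimators.

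\end{document}
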